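\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalise]{cleveref}

\def\Nat{\mathbb{N}}
\def\Real{\mathbb{R}}
\def\ind{\mathbf{1}}
\def\Prob{\mathsf{P}}
\def\Qrob{\mathsf{Q}}
\def\Expect{\mathsf{E}}
\def\val{\mathsf{val}}
\def\Fin{\mathsf{Fin}}
\def\Inf{\mathsf{Inf}}

\begin{document}
\title{Exact Supermartingale Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the probability of a temporal specification on an infinite-state
stochastic system can be certified exactly, by a single supermartingale
certificate. The known converse theorems for stochastic invariants lose an
arbitrarily small $\epsilon$. We prove that this loss is unavoidable when
invariants are regions, and that it vanishes, for every shift-invariant
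specification, when they are weights. For $\omega$-regular specifications with
$k$ Streett pairs, we obtain a proof rule with $k+1$ real-valued state
functions that is sound and exactly complete for Markov chains on arbitrary
measurable spaces. We then treat adversarial non-determinism. With finitely
many inputs, our rule stays exactly complete for the languages of deterministic
B\"uchi automata; for every other $\omega$-regular language, no rule with
real-valued certificates and Borel conditions is sound and complete. We cover
these cases with certificates indexed by a countable ordinal, which are exactly
complete for all $\omega$-regular specifications on all Markov decision
processes with standard Borel state and input spaces.
\end{abstract}

\section{Introduction}

Quantitative verification asks whether a stochastic system satisfies a
specification with probability at least $p$. When the state space is infinite,
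a standard way to answer is to present a supermartingale certificate: a tuple
of functions of the state that obey inequalities over one transition. A proof
rule for such certificates is \emph{$\epsilon$-complete} if it certifies every
$p$ strictly below the true probability. We call it \emph{exactly complete} if
it also certifies the true probability. The difference matters whenever the
threshold is tight, as when one verifies a closed-form probability or the
optimality of a controller. An $\epsilon$-complete rule may then need an
infinite sequence of certificates.

Abate, Giacobbe and Roy~\cite{AGR25} reduced quantitative verification of
shift-invariant specifications on Markov chains to a stochastic invariant and
an almost-sure obligation. Their main result is that the reduction is
$\epsilon$-complete on general state spaces and exactly complete on finite ones
\cite[Theorems 4, 5, 7 and 8]{AGR25}, relative to a complete almost-sure rule.
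Subsequent work has supplied such rules. For $\omega$-regular specifications on
countable Markov chains, there are now certificates that are complete for
almost-sure satisfaction and $\epsilon$-complete for quantitative
satisfaction~\cite{AGIR26}. Almost-sure completeness has since been extended to
chains on standard Borel spaces~\cite{LMSS26,KMMS26}. To our knowledge, no
exactly complete quantitative $\omega$-regular rule has been given, even for
countable chains, and no complete $\omega$-regular rule has been given for
infinite-state stochastic systems with non-determinism, even for $p=1$.

We first remove the approximation. This requires a new notion of invariant,
since already for the Gambler's Ruin no region attains the true probability. We
replace the region by a weight $h\colon S\to[0,1]$, and replace conditioning on
the region by a normalised Doob transform with respect to $h$. The resulting
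reduction to almost-sure satisfaction is exact for all shift-invariant
specifications, on all Markov chains and on all Markov decision processes
(MDPs) over standard Borel spaces (\cref{thm:decomp,thm:exact}).

We next remove the assumption of a complete almost-sure rule. We let the
expected decrease of a Streett supermartingale depend on its current value, and
prove that one such function per Streett pair suffices. Together with the
weight, this gives an exactly complete rule for Markov chains, with no
assumption on the state space or the kernel (\cref{thm:sound,thm:complete}).

Finally, we ask whether certificates of this kind remain complete when an
adversary chooses the inputs. With two inputs and countably many states, we
show that a complete real-valued rule exists for an $\omega$-regular language
if and only if a deterministic B\"uchi automaton recognises it
(\cref{thm:dichotomy}). Countable ordinals overcome this obstruction, even for
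continuous states and inputs (\cref{thm:ord-sound,thm:ord-complete}).

In summary, we contribute an exact reduction for shift-invariant
specifications, an exactly complete $\omega$-regular rule for Markov chains,
and an exactly complete rule for MDPs together with a characterisation of when
real-valued certificates suffice. Our results concern the existence of
certificates; we do not address their automated synthesis. Proofs are given in
the appendix.

\section{Weighted Stochastic Invariants}

A \emph{system} consists of a measurable state space $(S,\Sigma)$, a non-empty
measurable input space $U$, an initial probability measure $\mu$, and a
probability kernel $P$ from $S\times U$ to $S$. For measurable $f\ge0$ we write
\[
 P_uf(s)=\int f(t)\,P(s,u,\mathrm dt),\qquad \mu f=\int f\,\mathrm d\mu .
\]
A \emph{Markov chain} is a system with $|U|=1$, over any measurable state
space. A system is \emph{Borel} if $S$ and $U$ are standard Borel spaces.

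A \emph{scheduler} $\sigma$ is a sequence of probability kernels from the
histories $(S\times U)^n\times S$ to $U$. By the Ionescu-Tulcea theorem it
induces a probability measure $\Prob^\sigma_\mu$ on the runs
$\Omega=(S\times U)^\omega$, with states $\Phi_n$ and inputs $\Upsilon_n$. We
write $\Prob^\sigma_s$ when $\mu$ is the Dirac measure $\delta_s$, and omit $u$
and $\sigma$ for Markov chains. Let $\mathcal F_n$ be generated by
$\Phi_0,\Upsilon_0,\dots,\Phi_n$, and let $\mathcal G_n$ be generated by
$\mathcal F_n$ and $\Upsilon_n$. The shift $\theta$ deletes the first step of a
run. Given $\mathcal F_n$, the shifted run is generated from $\Phi_n$ by a
residual scheduler. Hence, for every event $E$, almost surely
\begin{equation}\label{eq:residual}
 \inf_{\sigma'}\Prob^{\sigma'}_{\Phi_n}(E)\le
 \Prob^\sigma_\mu(\theta^{-n}E\mid\mathcal F_n)\le
 \sup_{\sigma'}\Prob^{\sigma'}_{\Phi_n}(E).
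\end{equation}

A \emph{specification} is a measurable set $L\subseteq S^\omega$, which we
identify with the event $(\Phi_0,\Phi_1,\dots)\in L$. It is
\emph{shift-invariant} if $\theta^{-1}L=L$. The quantities to be certified are
\[
 \val(\mu)=\inf_\sigma\Prob^\sigma_\mu(L),\qquad
 \val(s)=\inf_\sigma\Prob^\sigma_s(L).
\]
For Markov chains, the method of~\cite{AGR25} finds a region $I$ with
$\Prob_\mu(I^\omega\setminus L)=0$ and bounds $\Prob_\mu(I^\omega)$ from below.
We begin by determining when this can be exact.

\begin{theorem}[Exact Regions]\label{thm:regions}
Consider a Markov chain and a shift-invariant $L$. There exists $I\in\Sigma$
with $\Prob_\mu(I^\omega\setminus L)=0$ and $\Prob_\mu(I^\omega)=\Prob_\mu(L)$
if and only if
\begin{equation}\label{eq:regions}
 \Prob_\mu\bigl(L^{\mathsf c}\cap\{\forall n\colon\val(\Phi_n)>0\}\bigr)=0 .
\end{equation}
\end{theorem}

\begin{example}[The Gambler's Ruin]\label{ex:gambler}
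The running example of~\cite{AGR25} is the walk on $\Nat$ that is absorbed at
$0$ and otherwise moves up with probability $0.51$ and down with probability
$0.49$. Let $L$ require infinitely many visits to $0$. Then
$\val(x)=(49/51)^x$ is positive everywhere, so \cref{eq:regions} fails from
every $x>0$. No region is exact, whichever almost-sure rule accompanies it.\qed
\end{example}

A failing run in this example never reaches a state from which success is
impossible. Its prospects only tend to zero. A weight can express this.

\begin{definition}[Weighted Invariants]
A \emph{weighted invariant} is a measurable $h\colon S\to[0,1]$ such that
\begin{equation}\label{eq:h}
 \forall s\in S,\ u\in U\colon\quad P_uh(s)\ge h(s).
\end{equation}
Its support is $I_h=\{s\colon h(s)>0\}$. If $\mu h>0$, the \emph{weighted
system} has the same states and inputs, and has initial measure and kernel
\[
 \mu^h(C)=\frac{\mu(h\ind_C)}{\mu h},\qquad
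 P^h(s,u,C)=\frac{P_u(h\ind_C)(s)}{P_uh(s)}\quad(s\in I_h),
\]
with $P^h=P$ outside $I_h$. We denote its law under $\sigma$ by
$\Qrob^\sigma$, and by $\Qrob^\sigma_s$ when it starts from $s\in I_h$.
\end{definition}

The weighted system almost surely stays in $I_h$. Its almost-sure behaviour is
that of the original runs along which the weight stays away from zero.

\begin{theorem}\label{thm:weighted}
Let $h$ be a weighted invariant with $\mu h>0$, and let
$Z=\{\inf_nh(\Phi_n)>0\}$. For every scheduler $\sigma$ we have
$\Prob^\sigma_\mu(Z)\ge\mu h$ and, for every event $E$,
\[
 \Qrob^\sigma(E)=0\iff\Prob^\sigma_\mu(E\cap Z)=0 .
\]
\end{theorem}

\section{Exact Supermartingale Certificates}

\Cref{thm:weighted} splits a quantitative question into the local
inequality~\eqref{eq:h} and an almost-sure question about the weighted system.

\begin{theorem}[Decomposition]\label{thm:decomp}
Let $h$ be a weighted invariant with $\mu h>0$. If $\Qrob^\sigma(L)=1$ for
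every $\sigma$, then $\val(\mu)\ge\mu h$.
\end{theorem}

The converse holds without an approximation error and without finiteness.

\begin{theorem}[Exact Completeness of the Decomposition]\label{thm:exact}
Consider a Markov chain or a Borel system. Suppose that $L$ is shift-invariant
and $\val(\mu)>0$. Then there is a weighted invariant $h$ with
$\mu h=\val(\mu)$ such that $\Qrob^\sigma(L)=1$ and $\Qrob^\sigma_s(L)=1$ for
all $\sigma$ and all $s\in I_h$.
\end{theorem}

\begin{example}[The Gambler's Ruin, Exactly]\label{ex:gambler2}
In \cref{ex:gambler}, the function $h(x)=(49/51)^x$ satisfies $Ph=h$. The
weighted chain moves up with probability $0.49$ and down with probability
$0.51$. For that chain, $W(x)=x$ decreases by $0.02$ in expectation until
absorption, so $L$ holds almost surely. These two functions certify the true
probability $(49/51)^x$ from every $x$. The certificates
of~\cite[Example 4]{AGR25} approach it as a truncation level tends to
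infinity.\qed
\end{example}

\begin{remark}[Lifting Almost-Sure Rules]
Weighting creates no transitions, so it preserves countability and finite
branching. By \cref{thm:decomp,thm:exact}, a sound and complete almost-sure
rule for a class of Markov chains or Borel systems that is closed under
weighting yields an exactly complete quantitative rule for that class.\qed
\end{remark}

\section{Exact $\omega$-Regular Verification and Control}

Let $\Inf(A)$ be the event that $A\in\Sigma$ is visited infinitely often, and
let $\Fin(A)$ be its complement. A \emph{Streett condition} is a shift-invariant
specification of the form
\begin{equation}\label{eq:streett}
 L=\bigcap_{i\in K}\bigl(\Fin(A_i)\cup\Inf(B_i)\bigr),\qquad A_i,B_i\in\Sigma ,
\end{equation}
where $K\subseteq\{1,2,\dots\}$ may be infinite. Every $\omega$-regular
specification over a measurable labelling of the states takes this form, with
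$K$ finite, on the product of the system with a deterministic Streett
automaton~\cite{Safra88,AGR25}. Deterministic B\"uchi automata give the case
$A_i=S$. Infinite $K$ also covers convergence $f(\Phi_n)\to0$, through the
pairs $(\{|f|>1/i\},\emptyset)$. From now on, $L$ is given by
\cref{eq:streett}.

\begin{definition}[Weighted Streett Certificates]\label{def:cert}
A \emph{weighted Streett certificate} consists of a weighted invariant $h$,
measurable functions $W_i\colon S\to\Real_{\ge0}$ for $i\in K$, and a
non-increasing \emph{gauge} $\eta\colon\Real_{\ge0}\to\Real_{>0}$, such that
for all $i\in K$ and $u\in U$,
\begin{align}
 \forall s\in I_h\cap(A_i\setminus B_i)\colon\ &
 P_u(hW_i)(s)\le P_uh(s)\bigl(W_i(s)-\eta(W_i(s))\bigr),\label{eq:dec}\\
 \forall s\in I_h\setminus(A_i\cup B_i)\colon\ &
 P_u(hW_i)(s)\le P_uh(s)\,W_i(s).\label{eq:noninc}
\end{align}
\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
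On every system, a weighted Streett certificate implies $\val(\mu)\ge\mu h$.
\end{theorem}

\begin{theorem}[Exact Completeness]\label{thm:complete}
Suppose that either
\begin{enumerate}
\item[(a)] the system is a Markov chain, or
\item[(b)] the system is Borel, $U$ is finite, and $A_i=S$ for all $i\in K$.
\end{enumerate}
Then there is a weighted Streett certificate with a convex gauge and
$\mu h=\val(\mu)$.
\end{theorem}

On a Markov chain, the probability of an $\omega$-regular specification is thus
the \emph{maximum} of $\mu h$ over all certificates. The complementary
specification provides a matching upper bound.

\begin{example}[A Non-Constant Gauge]
Let $S=\{1,2,\dots\}$, let $1$ be absorbing, and let $x\ge2$ move to $x\pm1$
with probability $(x\pm1)/(2x)$. Take the pair $(S,\{1\})$. The weight
$h(x)=1/x$ satisfies $Ph=h$, and the weighted chain is the symmetric walk.
Since
\[
 \tfrac12\bigl(\sqrt{x+1}+\sqrt{x-1}\bigr)\le\sqrt x-\tfrac18x^{-3/2},
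\]
we obtain a certificate with $W(x)=\sqrt x$ and $\eta(w)=\frac18(1+w)^{-3}$.
The bound $1/x$ is exact, because $h(\Phi_n)$ is a non-negative martingale and
$h(1)=1$. No constant gauge works with this weight, as the symmetric walk has
infinite expected absorption time.\qed
\end{example}

\begin{remark}[Convex Form]\label{rmk:convex}
Suppose that measurable $V_i\colon S\to\Real_{\ge0}$ satisfy
\begin{equation}\label{eq:convex}
 P_uV_i+\ind_{A_i}\,h\,\eta(V_i/h)\le V_i\qquad\text{on }I_h\setminus B_i .
\end{equation}
Put $W_i=V_i/h$ on $I_h$ and $W_i=0$ elsewhere. On $I_h\setminus B_i$ we have
$0\le P_u(hW_i)\le h\,(W_i-\ind_{A_i}\eta(W_i))$, so \cref{eq:h} gives
\cref{eq:dec,eq:noninc}. Inequality~\eqref{eq:convex} is jointly convex in
$(h,V_i)$ when $\eta$ is convex, and linear when $\eta$ is constant. This form
is also exactly complete for Markov chains, since the weight constructed in
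\cref{thm:complete}(a) has $Ph=h$ on $I_h$. Every certificate
$(I,V_0,\dots,V_k,\varepsilon,M)$ of~\cite[Theorem 10]{AGR25} satisfies it with
$h=\max(1-V_0,0)$ and $\eta=\varepsilon$.\qed
\end{remark}

\begin{example}[Persistence on a Continuous Space]
Let $S=(0,1)$, and let $x$ move to a uniform point of $(x-d,x+d)$, where
$d=\min(x,1-x)$. The specification $\mathsf{FG}(x>\frac12)$ is the pair
$((0,\frac12],\emptyset)$. Take $h(x)=x$, $V(x)=\sqrt x$ and $\eta=0.05$. Then
$Ph=h$, and $PV\le V$ by concavity. For $x\le\frac12$ we have
$V(x)-PV(x)=(1-\frac{2\sqrt2}{3})\sqrt x\ge0.05x$. Hence \cref{eq:convex}
holds and $\val(x)\ge x$. By symmetry, $\mathsf{FG}(x<\frac12)$ has probability
at least $1-x$, so $\val(x)=x$. By \cref{thm:regions}, no region attains this
value.\qed
\end{example}

\begin{remark}[Control]
A measurable policy, with arbitrary measurable memory, turns a controlled
system into a Markov chain over states and memory. Therefore a policy meets a
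threshold $p$ if and only if its closed loop has a certificate with
$\mu h\ge p$. This includes policies that meet the threshold with equality.\qed
\end{remark}

\section{Supermartingale Certificates under Non-Determinism}

\Cref{thm:complete}(b) restricts the acceptance condition. We show that no
other choice of real-valued certificates can lift this restriction.

Fix an $\omega$-regular language $\varphi$ over a finite alphabet. Let
$\mathcal X$ be the standard Borel space of systems with $S=\Nat$, $U=\{0,1\}$
and $\mu=\delta_0$, each given by its transition probabilities and a labelling
of its states by letters. A \emph{Borel proof rule} is a standard Borel space
$\mathcal C$ of certificates together with a Borel set
$\mathsf{Valid}\subseteq\mathcal X\times[0,1]\times\mathcal C$. It is sound and
exactly complete for $\varphi$ if, for all $M$ and $p$, some $c$ has
$(M,p,c)\in\mathsf{Valid}$ precisely when $M$ satisfies $\varphi$ with
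probability at least $p$ under every scheduler. This covers every rule that
imposes countably many Borel conditions, such as drift inequalities, on
countably many regions, constants and real-valued state functions.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
An $\omega$-regular language has a sound and exactly complete Borel proof rule
if and only if it is recognised by a deterministic B\"uchi automaton. For every
other $\omega$-regular language, no Borel proof rule is sound and complete even
for $p=1$.
\end{theorem}

In particular, persistence $\mathsf{FG}a$ has no complete Borel rule. We
therefore allow certificates to refer to a well-order. Think of an ordinal
budget that must be lowered after each visit to $A_i$. The function
$V_i^\alpha$ below bounds the probability that a budget of $\alpha$ runs out
before $B_i$ is reached.

\begin{definition}[Ordinal Streett Certificates]
An \emph{ordinal Streett certificate} consists of a countable ordinal
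$\gamma\ge1$ and measurable functions $V_0,V_i^\alpha\colon S\to[0,1]$, for
$i\in K$ and $\alpha<\gamma$. Writing
$V_i^{<\alpha}=\inf_{\beta<\alpha}V_i^\beta$, with $V_i^{<0}=1$, we require for
all $i$, $\alpha<\gamma$ and $u$ that
\begin{align}
 \forall s\in S\colon\ &P_uV_0(s)\le V_0(s),\label{eq:o1}\\
 \forall s\in S\colon\ &V_i^{<\gamma}(s)\le V_0(s),\label{eq:o2}\\
 \forall s\in A_i\setminus B_i\colon\ &
   P_uV_i^{<\alpha}(s)\le V_i^\alpha(s),\label{eq:o3}\\
 \forall s\notin A_i\cup B_i\colon\ &
   P_uV_i^{\alpha}(s)\le V_i^\alpha(s).\label{eq:o4}
\end{align}
\end{definition}

\begin{theorem}[Soundness]\label{thm:ord-sound}
On every system, an ordinal Streett certificate implies
$\val(\mu)\ge1-\mu V_0$.
\end{theorem}

\begin{theorem}[Exact Completeness for Borel Systems]\label{thm:ord-complete}
Consider a Borel system and any Streett condition. For every Borel
$b\colon S\to[0,1]$ with $1-\val\le b$ on $S$, there is an ordinal Streett
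certificate with $V_0\le b$. In particular, there is one with
$1-\mu V_0=\val(\mu)$.
\end{theorem}

The theorem assumes neither compactness nor continuity. All functions in the
certificate are Borel although $\val$ need not be, and one countable ordinal
serves all initial states.

\begin{example}[An Adversarial Initial Capital]
From a state $\star$, the adversary moves to any $x\in\Nat$. A symmetric walk
absorbed at $0$ follows. Take the pair $(S,\{0\})$ and $\gamma=\omega+1$. Let
$V^n(\star)=1$, let $V^n(x)$ be the probability that absorption from $x$ takes
more than $n$ steps, and let $V^\omega=V_0=0$. Since $V^{<\omega}=0$ on $\Nat$,
this certifies $\val(\star)=1$. A weighted certificate with $h(\star)=1$ would
have $h=1$ and $W\le W(\star)$ everywhere. Its decrease would be at least
$\eta(W(\star))$, forcing a finite expected absorption time, which is false.
Thus \cref{thm:complete}(b) fails for infinite $U$.\qed
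\end{example}

\begin{remark}[Size of the Ordinal]
For fixed $\gamma$, \cref{eq:o1,eq:o2,eq:o3,eq:o4} define a Borel proof rule.
By \cref{thm:dichotomy}, no single countable ordinal suffices for persistence
on all systems in $\mathcal X$.\qed
\end{remark}

\begin{remark}[Certified Optimality]
Read the inputs of a Borel system as controls. Applied to the complement of an
$\omega$-regular objective $\varphi$, \cref{thm:ord-complete} certifies the
least upper bound on the probability of $\varphi$ over all policies.
\Cref{thm:complete}(a) certifies the probability achieved by a given policy.
Hence every optimal policy has a pair of certificates that proves its
optimality.\qed
\end{remark}

\section{Related Work}

Stochastic invariants were introduced for termination analysis~\cite{CNZ17} and
extended to shift-invariant specifications in~\cite{AGR25}, from which we take
the use of L\'evy's 0-1 law. Sound $\omega$-regular certificates appear
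in~\cite{AGR24,HMSZ25,TQZ26}, and their relation to value functions
in~\cite{ACGMR26}. Kura and Unno~\cite{KU26} drop the constraint on $B_i$ and
obtain almost-sure completeness with distribution-valued certificates, based on
the number of visits to $A_i$ before $B_i$. Our $W_i$ compresses the
distribution of this number into a scalar. The closest completeness results for
scalar certificates are those of~\cite{AGIR26,LMSS26,KMMS26}, discussed in the
introduction. For quantitative termination and reach-avoidance, converse
results are given in~\cite{MS25,Xue24}; the former uses a family of functions.

Conditioning by a harmonic function is due to Doob~\cite{Doob84}. Conditioned
MDPs reduce optimal to almost-surely winning strategies in the study of
strategy complexity~\cite{KMST20}. Bahari Kordabad et al.~\cite{KMSS26} use a
Doob transform to reduce a decay condition for average costs on countable
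chains to almost-sure reachability. Our transform uses a subharmonic weight,
normalised separately for each input, which makes it apply to all schedulers at
once. For reachability, the linear case of \cref{eq:convex} is close to the
conditions of~\cite{XLZF21}.

A decrease governed by a non-increasing function of the rank comes from the
termination rules of McIver et al.~\cite{MMKK18} and of Kenyon-Roberts and
Ong~\cite{KO21}. Building an unbounded supermartingale by summing small
probabilities goes back to~\cite{MSZ78} and is used in~\cite{MS25}. On general
spaces, \cite{KMMS26} controls such a sum with a discounted occupation measure,
as we do.

The need for ordinals under countable non-determinism and fairness is
classical~\cite{AP86,Harel86}, and it also arises for positive almost-sure
termination~\cite{MS24}. The negative half of \cref{thm:dichotomy} combines
that style of argument with Landweber's theorem~\cite{Landweber69}. Our ordinal
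certificates are in the spirit of lattice-theoretic progress
measures~\cite{HSC16}. The transfinite iteration behind their completeness is
adapted from measurable gambling theory~\cite{DMPS89}, where optimal
probabilities are also known to be approximable by Borel stopping
times~\cite{MPS92}. \Cref{lem:majorant} is a separation result of the kind
studied by Dellacherie~\cite{Del81}. We use these ideas to obtain Borel
functions of the current state that satisfy one-step conditions for Streett
acceptance.

\section{Conclusion}

The approximation error in the converse theorems for stochastic invariants
comes from using regions, and weights remove it. For Markov chains, one weight,
one function per Streett pair and one gauge certify the exact probability of
every $\omega$-regular specification. Under finite non-determinism, real-valued
certificates suffice precisely for deterministic B\"uchi languages, and
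ordinal-indexed certificates suffice for all $\omega$-regular specifications on
all Borel systems. Synthesising these certificates from templates, for which
\cref{eq:convex} is a natural starting point, is left for future work.

\appendix

\section{Proof of \cref{thm:regions}}

By shift invariance and the Markov property, for all $C\in\Sigma$ and $n$,
\begin{equation}\label{eq:markov}
 \Prob_\mu(L\cap\{\Phi_n\in C\})=\Expect_\mu[\ind_C(\Phi_n)\,\val(\Phi_n)].
\end{equation}
Suppose that $I$ is as in the statement. Then $L\setminus I^\omega$ is null. By
\cref{eq:markov} with $C=S\setminus I$, almost surely $\val(\Phi_n)>0$ implies
$\Phi_n\in I$. So almost every run with $\val(\Phi_n)>0$ for all $n$ lies in
$I^\omega$, and hence in $L$. This is \cref{eq:regions}.

Conversely, assume \cref{eq:regions} and let $I=\{s\colon\val(s)>0\}$. Then
$I^\omega\setminus L$ is null by assumption, and $L\setminus I^\omega$ is null
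by \cref{eq:markov} with $C=S\setminus I$.\qed

\section{Proof of \cref{thm:weighted,thm:decomp}}

We work under $\Prob^\sigma_\mu$. Let $\tau=\inf\{n\colon h(\Phi_n)=0\}$ and
\[
 X_n=h(\Phi_n)\ind_{\{\tau>n\}},\qquad
 d_n=\bigl(P_{\Upsilon_n}h(\Phi_n)-h(\Phi_n)\bigr)\ind_{\{\tau>n\}}\ge0 .
\]
Since $X_{n+1}=h(\Phi_{n+1})\ind_{\{\tau>n\}}$, we have
$\Expect[X_{n+1}\mid\mathcal G_n]=X_n+d_n$. Thus $X_n$ is a $[0,1]$-valued
submartingale. It converges almost surely to some $X_\infty$, and
$\Expect[\sum_nd_n]\le1$. A positive sequence with a positive limit has a
positive infimum, so $Z=\{X_\infty>0\}$ almost surely. Therefore
$\mu h\le\Expect[X_\infty]\le\Prob^\sigma_\mu(Z)$.

Define $M_n=0$ on $\{\tau\le n\}$ and, on $\{\tau>n\}$,
\[
 M_n=h(\Phi_0)\prod_{j<n}\frac{h(\Phi_{j+1})}{P_{\Upsilon_j}h(\Phi_j)}
    =X_n\prod_{j<n}\Bigl(1+\frac{d_j}{X_j}\Bigr)^{-1}.
\]
Both systems use the same scheduler, so the first expression shows that
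$M_n/\mu h$ is the density of $\Qrob^\sigma$ with respect to $\Prob^\sigma_\mu$
on $\mathcal G_n$. Hence $M_n$ is a martingale. The second expression gives
$0\le M_n\le X_n\le1$, so $M_n$ converges almost surely and in $L^1$ to some
$M_\infty\le X_\infty$. It follows that
\begin{equation}\label{eq:density}
 \Qrob^\sigma(E)=\Expect[M_\infty\ind_E]/\mu h
\end{equation}
for all $E$ in the algebra $\bigcup_n\mathcal G_n$, and thus for all events.

Outside $Z$ we have $M_\infty=0$ almost surely. On $Z$, put $c=\inf_nX_n>0$.
Then $M_\infty\ge c\exp(-\sum_jd_j/c)>0$ almost surely. So
$\{M_\infty>0\}=Z$ almost surely, and \cref{eq:density} proves
\cref{thm:weighted}.

If $\Qrob^\sigma(L)=1$, then $\Prob^\sigma_\mu(L^{\mathsf c}\cap Z)=0$, whence
$\Prob^\sigma_\mu(L)\ge\Prob^\sigma_\mu(Z)\ge\mu h$. This proves
\cref{thm:decomp}.\qed

\section{Proof of \cref{thm:exact}}

It suffices to find a weighted invariant $h$ such that
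\begin{equation}\label{eq:goal}
 h\le\val\text{ on }S,\qquad\mu h=\val(\mu).
\end{equation}
Indeed, \cref{eq:residual} and shift invariance then give
$h(\Phi_n)\le\Prob^\sigma_\mu(L\mid\mathcal F_n)$. By L\'evy's 0-1 law, the
right-hand side converges almost surely to $\ind_L$. Hence
$\Prob^\sigma_\mu(L^{\mathsf c}\cap Z)=0$, and $\Qrob^\sigma(L)=1$ by
\cref{thm:weighted}. The same argument with $\delta_s$ in place of $\mu$ gives
$\Qrob^\sigma_s(L)=1$ for $s\in I_h$.

For a Markov chain, take $h=\val$. It is measurable, it satisfies
\cref{eq:goal}, and $Ph=h$ by shift invariance and the Markov property.

The rest of this section treats Borel systems, where $\val$ need not be Borel.
All spaces below are standard Borel. A function $f$ into $[0,1]$ is \emph{upper
semianalytic} (u.s.a.) if every set $\{f>r\}$ is analytic. We use four standard
facts.
\begin{enumerate}
\item[(F1)] U.s.a.\ functions are universally measurable. They are closed under
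countable infima, countable Borel case distinctions, and precomposition with
Borel maps. If $f(x,y)$ is u.s.a.\ and $k$ is a Borel probability kernel, then
$\sup_yf(x,y)$ and $\int f(x,y)\,k(x,\mathrm dy)$ are u.s.a.\ in $x$
\cite[Lemma 7.30, Propositions 7.47 and 7.48]{BS78}.
\item[(F2)] Let $D\subseteq X\times Y$ be Borel with non-empty sections $D_x$,
let $f$ be u.s.a.\ on $D$, and let $\epsilon>0$. There is a universally
measurable $x\mapsto y_x\in D_x$ with
$f(x,y_x)\ge\sup_{y\in D_x}f(x,y)-\epsilon$ \cite[Proposition 7.50]{BS78}.
\item[(F3)] (First reflection theorem.) Let $\mathcal R$ be a family of subsets
of $X$ such that $\{z\colon E_z\notin\mathcal R\}$ is analytic for every space
$X'$ and every analytic $E\subseteq X'\times X$. Then every analytic member of
$\mathcal R$ is contained in a Borel member of $\mathcal R$
\cite[Theorem 35.10, dual form]{Kechris}.
\item[(F4)] (Boundedness.) An analytic well-founded relation has countable rank
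\cite[Theorem 31.1]{Kechris}.
\end{enumerate}

\begin{lemma}\label{lem:value}
Let $F\colon\Omega\to[0,1]$ be u.s.a.\ and put
$F^*(s)=\sup_\sigma\Expect^\sigma_s[F]$. Then $F^*$ is u.s.a., we have
$\nu F^*=\sup_\sigma\Expect^\sigma_\nu[F]$ for every probability measure $\nu$,
and $P_uF^*\le(F\circ\theta)^*$ for every $u$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the set of all measures $\Prob^\sigma_\nu$. A probability
measure $m$ on $\Omega$ lies in $\mathcal M$ if and only if
\[
 m(H\cap\{\Phi_{n+1}\in C\})=\int_HP(\Phi_n,\Upsilon_n,C)\,\mathrm dm
\]
for all $n$, and all $H$ and $C$ in fixed countable algebras generating
$\mathcal G_n$ and $\Sigma$. For sufficiency, take as scheduler the regular
conditional distributions of $\Upsilon_n$ given $\mathcal F_n$. Thus
$\mathcal M$ is Borel and closed under mixtures. The set of pairs $(s,m)$ such
that $m\in\mathcal M$ has initial law $\delta_s$ is Borel, so $F^*$ is u.s.a.\
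by (F1).

From $\Prob^\sigma_\nu=\int\Prob^\sigma_s\,\nu(\mathrm ds)$ we get
$\Expect^\sigma_\nu[F]\le\nu F^*$. Conversely, (F2) selects
$m_s\in\mathcal M$ with initial law $\delta_s$ and
$\int F\,\mathrm dm_s\ge F^*(s)-\epsilon$. The mixture
$\int m_s\,\nu(\mathrm ds)$ lies in $\mathcal M$, has initial law $\nu$, and
gives $F$ expectation at least $\nu F^*-\epsilon$. For the last claim, play $u$
at $s$ and continue with a scheduler that is $\epsilon$-optimal for
$\nu=P(s,u,\cdot)$.\qed
\end{proof}

Call an operator $\Psi$ from u.s.a.\ functions on $Y$ to u.s.a.\ functions on
$Y'$ \emph{admissible} if it is monotone and
$(z,y')\mapsto\Psi(f(z,\cdot))(y')$ is u.s.a.\ whenever $f(z,y)$ is. By (F1),
operators built from $\sup_uP_u$, countable infima and Borel case distinctions
are admissible.

\begin{lemma}\label{lem:majorant}
Let $\Psi$ be admissible from $Y$ to $Y$, and $\Lambda$ admissible from $Y$ to
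$Y'$. Let $f$ be u.s.a.\ and $b$ be Borel, with $\Psi f\le f$ and
$\Lambda f\le b$. Then there is a Borel $g\colon Y\to[0,1]$ with $f\le g$,
$\Psi g\le g$ and $\Lambda g\le b$.
\end{lemma}
\begin{proof}
For analytic $E\subseteq Y\times[0,1]$, let $f_E(y)$ be the Lebesgue measure of
the section $E_y$. This function is u.s.a., and it is Borel when $E$ is Borel.

Put $g_0=1$. Given a Borel $g_n\ge f$, let $\mathcal R$ consist of the analytic
$E$ with $\Psi f_E\le g_n$ and $\Lambda f_E\le b$. For analytic
$E\subseteq X'\times Y\times[0,1]$, the function $(z,y)\mapsto f_{E_z}(y)$ is
u.s.a.\ by (F1). By admissibility, the sets
\[
 \{(z,y)\colon\Psi f_{E_z}(y)>g_n(y)\},\qquad
 \{(z,y')\colon\Lambda f_{E_z}(y')>b(y')\}
\]
are analytic. The union of their projections is
$\{z\colon E_z\notin\mathcal R\}$, so (F3) applies. The analytic set
$\{(y,t)\colon t<f(y)\}$ lies in $\mathcal R$, because $\Psi f\le f\le g_n$ and
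$\Lambda f\le b$. Let $E\in\mathcal R$ be a Borel superset and put
$g_{n+1}=f_E$. Then $g_{n+1}\ge f$, $\Psi g_{n+1}\le g_n$ and
$\Lambda g_{n+1}\le b$.

Let $g=\inf_ng_n$. By monotonicity, $\Psi g\le\Psi g_{n+1}\le g_n$ for all $n$,
and $\Lambda g\le\Lambda g_1\le b$.\qed
\end{proof}

\begin{lemma}\label{lem:V0}
Let $L$ be shift-invariant and $v=1-\val$. For every Borel $b\ge v$ there is a
Borel $V_0\colon S\to[0,1]$ with $v\le V_0\le b$ and $P_uV_0\le V_0$ for all
$u$. Moreover, some Borel $b\colon S\to[0,1]$ with $b\ge v$ satisfies
$\mu b=\mu v=1-\val(\mu)$.
\end{lemma}
\begin{proof}
Apply \cref{lem:value} to $F=\ind_{L^{\mathsf c}}=F\circ\theta$. It shows that
$v=F^*$ is u.s.a., that $\sup_uP_uv\le v$, and that $\mu v=1-\val(\mu)$.
\Cref{lem:majorant}, with $\Psi=\sup_uP_u$ and $\Lambda$ the identity, gives
$V_0$. Being universally measurable, $v$ agrees with a Borel function outside a
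Borel $\mu$-null set. Let $b=1$ on that set and $b=v$ elsewhere.\qed
\end{proof}

With the last choice of $b$, the function $h=1-V_0$ is a weighted invariant
that satisfies \cref{eq:goal}. This proves \cref{thm:exact}.\qed

\section{Proof of \cref{thm:sound}}

We may assume $\mu h>0$. By \cref{thm:decomp}, it suffices to show that each
pair $(A,B)=(A_i,B_i)$ is satisfied $\Qrob^\sigma$-almost surely. Write
$W=W_i$. Dividing \cref{eq:dec,eq:noninc} by $P_uh(s)$ gives
\begin{equation}\label{eq:drift}
 P^h_uW\le W-\ind_A\,\eta(W)\qquad\text{on }I_h\setminus B,
\end{equation}
and the weighted run stays in $I_h$. Fix $m,c\in\Nat$ and let
$\tau=\inf\{n\ge m\colon\Phi_n\in B\}$. By \cref{eq:drift},
\[
 Y_n=\ind_{\{W(\Phi_m)\le c\}}\Bigl(W(\Phi_{n\wedge\tau})
 +\sum_{m\le j<n\wedge\tau}\ind_A(\Phi_j)\,\eta(W(\Phi_j))\Bigr),
 \qquad n\ge m,
\]
is a non-negative supermartingale with $Y_m\le c$. It converges almost surely
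to a finite limit, so $R=\sup_nY_n$ is almost surely finite. On the event
$\{W(\Phi_m)\le c,\ \tau=\infty\}$ we have $W(\Phi_j)\le R$ for all $j\ge m$.
As $\eta$ is non-increasing,
\[
 \eta(R)\sum_{j\ge m}\ind_A(\Phi_j)\le R
\]
on this event, so $\Fin(A)$ holds almost surely on it. The union of these
events over $m$ and $c$ is $\Fin(B)$.\qed

\section{Proof of \cref{thm:complete}}

If $\val(\mu)=0$, take $h=0$, $W_i=0$ and $\eta=1$. Otherwise take $h$ from
\cref{thm:exact}. In Steps 1--3 we work in the weighted system restricted to
its absorbing set $I=I_h$. There, $L$ holds almost surely from every state
under every scheduler.

\paragraph{Step 1: tail functions.}
We construct measurable $q_{i,n}\colon I\to[0,1]$, for $n\in\Nat$, such that
$q_{i,0}=1$, $q_{i,n}\downarrow0$ pointwise, and for all $u$,
\begin{equation}\label{eq:tails}
 P^h_uq_{i,n}\le q_{i,n+1}\text{ on }A_i\setminus B_i,\qquad
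 P^h_uq_{i,n}\le q_{i,n}\text{ outside }A_i\cup B_i .
\end{equation}
In case (a), let $N_i$ count the visits to $A_i$ strictly before the first
visit to $B_i$, and put $q_{i,n}(s)=\Qrob_s(N_i\ge n)$. A run with $N_i=\infty$
violates $L$, so $q_{i,n}\downarrow0$. We have $N_i=1+N_i\circ\theta$ on runs
starting in $A_i\setminus B_i$, and $N_i=N_i\circ\theta$ on runs starting
outside $A_i\cup B_i$. This gives \cref{eq:tails}.

In case (b), put $q_{i,0}=1$ and
$q_{i,n+1}=\ind_{I\setminus B_i}\max_uP^h_uq_{i,n}$. Then \cref{eq:tails}
holds, its second part being vacuous. By induction the sequence is
non-increasing. As $U$ is finite, its limit satisfies
$q=\ind_{I\setminus B_i}\max_uP^h_uq$. Let $\sigma$ choose at each state the
first input attaining this maximum. Iterating the equation gives
$q(s)\le\Qrob^\sigma_s(\Phi_0,\dots,\Phi_{n-1}\notin B_i)$ for all $n$. The
right-hand side tends to $0$ because $L\subseteq\Inf(B_i)$. So $q=0$.

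\paragraph{Step 2: summation.}
Let $\bar P=|U|^{-1}\sum_uP^h_u$ and
$\nu=\sum_{n\ge0}2^{-n-1}\mu^h\bar P^n$. By dominated convergence,
$e_n=\sum_{i\in K}2^{-i}\,\nu q_{i,n}$ tends to $0$. For each $j\ge1$ we can
therefore choose $n_j\ge2^j$ with $n_j^{-1}\sum_{n<n_j}e_n\le2^{-j}$. Put
\[
 a_n=\sum_{j\colon n_j>n}\frac1{n_j},\qquad W_i=\sum_{n\ge0}a_nq_{i,n}.
\]
The sequence $a_n$ is non-increasing and lies in $(0,1]$. Exchanging the order
of summation gives $\sum_na_n=\infty$ and $\sum_na_ne_n\le1$. Hence
$\nu W_i\le2^i$, and the set $H$ on which some $W_i$ is infinite has
$\nu(H)=0$. Let
\[
 J=\{s\in I\colon\bar P^n(s,H)=0\text{ for all }n\ge0\}.
\]
Then $\mu^h(J)=1$, and every $W_i$ is finite on $J$. For $s\in J$ and all $n$
we have $\int\bar P^n(t,H)\,\bar P(s,\mathrm dt)=0$. So $\bar P(s,J)=1$, and
thus $P^h(s,u,J)=1$ for every $u$.

\paragraph{Step 3: the gauge.}
Let $\ell_m=a_0+\dots+a_m$ and define
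\[
 \eta(w)=\sup_{m\ge0}a_m\Bigl(1-\frac w{\ell_m}\Bigr).
\]
This function is convex, non-increasing and at most $1$. It is positive because
$\ell_m\to\infty$.

For $s\in J\setminus(A_i\cup B_i)$, \cref{eq:tails} gives
$P^h_uW_i(s)\le W_i(s)$. Now let $s\in J\cap(A_i\setminus B_i)$ and put
$\pi_n=q_{i,n}(s)-q_{i,n+1}(s)$. Then $\pi$ is a probability distribution on
$\Nat$, and $W_i(s)=\sum_n\pi_n\ell_n$. By \cref{eq:tails},
\[
 P^h_uW_i(s)\le\sum_na_nq_{i,n+1}(s)=W_i(s)-\sum_n\pi_na_n .
\]
For all $m$ and $n$ we have $a_n\ge a_m(1-\ell_n/\ell_m)$: if $n\le m$ then
$a_n\ge a_m$, and otherwise the right-hand side is negative. Averaging over $n$
with respect to $\pi$ and taking the supremum over $m$ yields
$\sum_n\pi_na_n\ge\eta(W_i(s))$. So \cref{eq:drift} holds on $J\setminus B_i$.

\paragraph{Step 4: the certificate.}
Put $h'=h\ind_J$, and set $W_i=0$ outside $J$. Since $\mu^h(J)=1$, we have
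$\mu h'=\mu h=\val(\mu)$. For $s\in J$, the identity $P^h(s,u,J)=1$ gives
\[
 P_uh'(s)=P_uh(s)\ge h'(s),\qquad P_u(h'W_i)(s)=P_uh'(s)\,P^h_uW_i(s).
\]
Outside $J$ we have $h'=0$, so \cref{eq:h} is trivial there. Thus $h'$ is a
weighted invariant with support $J$, and Step 3 gives
\cref{eq:dec,eq:noninc}.\qed

\section{Proof of \cref{thm:dichotomy}}

Suppose that a deterministic B\"uchi automaton recognises $\varphi$. Its
product with any $M\in\mathcal X$ satisfies \cref{thm:complete}(b). The product
has the same value as $M$, because the automaton state is a function of the
history. Replacing $\eta(w)$ by the smaller gauge $\eta(\lceil w\rceil)$
preserves validity, so a certificate can be given by countably many reals.
Validity and the bound $\mu h\ge p$ are then countably many Borel conditions.
By \cref{thm:sound,thm:complete}, this rule is sound and exactly complete.

Now suppose that no deterministic B\"uchi automaton recognises $\varphi$. Take
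a deterministic Muller automaton for $\varphi$. A \emph{loop} is the set of
states of a reachable non-empty closed walk. Landweber's
theorem~\cite{Landweber69} states that $\varphi$ is recognised by a
deterministic B\"uchi automaton if and only if every loop containing an
accepting loop is accepting. So some accepting loop $G$ lies in a rejecting
loop $G'$. Fix a state in $G$. Choose non-empty words $x,y,z$ such that $x$
leads to this state, while $y$ and $z$ return to it, visiting exactly $G$ and
$G'$ respectively. For $w_j\in\{y,z\}$,
\begin{equation}\label{eq:landweber}
 xw_1w_2\cdots\in\varphi\iff w_j=z\text{ for only finitely many }j .
\end{equation}

For a non-empty tree $T\subseteq\Nat^{<\omega}$, we define a system $M_T$ with
deterministic transitions. Its states are the triples $(t,n,w)$ with
$t\in\Nat^{<\omega}$, $n\in\Nat$, and $w$ a non-empty suffix of $x$, $y$ or
$z$. The label is the first letter of $w$, and the initial state is
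$(\langle\rangle,0,x)$. If $|w|>1$, both inputs delete the first letter of $w$.
If $|w|=1$, the system moves to $(t^\frown n,0,z)$ when the input is $1$ and
$t^\frown n\in T$, and to $(t,n+1,y)$ otherwise. After fixing an enumeration of
the states, $T\mapsto M_T$ is a Borel map into $\mathcal X$.

Each block $z$ extends $t$ within $T$. If $T$ is well-founded, every run
therefore satisfies $\varphi$, by \cref{eq:landweber}. If $T$ has an infinite
branch, consider the scheduler that plays $1$ exactly when $n$ is the next
entry of the branch. It produces infinitely many blocks $z$, and so violates
$\varphi$ surely. Hence $M_T$ has value $1$ if and only if $T$ is well-founded.

Given a Borel rule that is sound and complete for $p=1$, the set of
well-founded trees would be
$\{T\colon\exists c\ (M_T,1,c)\in\mathsf{Valid}\}$, which is analytic. This is
impossible, because the ill-founded trees form a complete analytic
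set~\cite[Theorem 27.1]{Kechris}.\qed

\section{Proof of \cref{thm:ord-sound}}\label{app:ord-sound}

Fix $i\in K$. Let $D_i$ be the event that $A_i$ is visited infinitely often and
$B_i$ is never visited. Let $\tau=\inf\{n\colon\Phi_n\in A_i\cup B_i\}$. Put
$\rho=\tau+1$ if $\tau<\infty$ and $\Phi_\tau\notin B_i$, and $\rho=\infty$
otherwise. We prove by induction on $\alpha<\gamma$ that
\begin{equation}\label{eq:ind}
 \Prob^\sigma_s(D_i)\le V_i^\alpha(s)\qquad\text{for all }s\text{ and }\sigma .
\end{equation}
The induction hypothesis gives the same bound with $V_i^{<\alpha}$ in place of
$V_i^\alpha$; for $\alpha=0$ this bound is trivial. Since
$D_i=\bigcup_n(\{\rho=n\}\cap\theta^{-n}D_i)$, \cref{eq:residual} yields
\begin{equation}\label{eq:step}
 \Prob^\sigma_s(D_i)\le
 \Expect^\sigma_s\bigl[V_i^{<\alpha}(\Phi_\rho)\ind_{\{\rho<\infty\}}\bigr].
\end{equation}
Let $Y_n=V_i^\alpha(\Phi_n)$ for $n\le\tau$, and
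$Y_n=V_i^{<\alpha}(\Phi_{\tau+1})\ind_{\{\Phi_\tau\notin B_i\}}$ for $n>\tau$.
By \cref{eq:o3,eq:o4}, this is a non-negative supermartingale. By Fatou's
lemma, the right-hand side of \cref{eq:step} is at most $Y_0=V_i^\alpha(s)$.
This proves \cref{eq:ind}.

By \cref{eq:o2}, $\Prob^\sigma_s(D_i)\le V_0(s)$ for all $s$ and $\sigma$. For
$n\ge m$ we have $\theta^{-m}D_i\subseteq\theta^{-n}D_i$, so \cref{eq:residual}
gives
\[
 \Prob^\sigma_\mu(\theta^{-m}D_i\mid\mathcal F_n)\le V_0(\Phi_n).
\]
By L\'evy's 0-1 law, $V_0(\Phi_n)\to1$ almost surely on $\theta^{-m}D_i$. The
union of these events over $i$ and $m$ is $L^{\mathsf c}$. Fatou's lemma and
\cref{eq:o1} now give
$\Prob^\sigma_\mu(L^{\mathsf c})\le\liminf_n\Expect^\sigma_\mu[V_0(\Phi_n)]
\le\mu V_0$.\qed

\section{Proof of \cref{thm:ord-complete}}

Let $v=1-\val$. \Cref{lem:V0} gives a Borel $V_0$ with $v\le V_0\le b$ that
satisfies \cref{eq:o1}. It also gives a choice of $b$ for which
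$1-\mu V_0=\val(\mu)$. It remains to construct $\gamma$ and the functions
$V_i^\alpha$. Fix $i\in K$, and let $\rho$ and $D_i$ be as in
Appendix~\ref{app:ord-sound}.

\paragraph{Step 1: transfinite iteration.}
For countable ordinals $\alpha$, define recursively
\[
 f^{<\alpha}=\inf_{\beta<\alpha}f^\beta,\qquad
 F_\alpha=f^{<\alpha}(\Phi_\rho)\ind_{\{\rho<\infty\}},\qquad
 f^\alpha=F_\alpha^*,
\]
with $f^{<0}=1$. These functions are u.s.a.\ by (F1) and \cref{lem:value}. From
$s\in A_i\setminus B_i$ we have $\rho=1$, so
$P_uf^{<\alpha}(s)\le f^\alpha(s)$. On runs from $s\notin A_i\cup B_i$ we have
$F_\alpha=F_\alpha\circ\theta$, so $P_uf^\alpha(s)\le f^\alpha(s)$ by
\cref{lem:value}. Thus the $f^\alpha$ satisfy \cref{eq:o3,eq:o4}.

\paragraph{Step 2: a well-founded relation.}
Extend $\Prob^\sigma_\nu$ to non-zero subprobability measures $\nu$ by scaling.
Write $\nu\to\nu'$ if, for some $\sigma$,
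\[
 \nu'(C)=\Prob^\sigma_\nu(\rho<\infty,\ \Phi_\rho\in C)
 \qquad\text{for all }C\in\Sigma .
\]
This relation is the image of $(0,1]\times\mathcal M$ under a Borel map, where
$\mathcal M$ is the Borel set from the proof of \cref{lem:value}. It is
therefore analytic. A \emph{node} is a tuple $(s,r,\nu_0,\dots,\nu_n)$ with
\[
 \delta_s=\nu_0\to\nu_1\to\dots\to\nu_n,\qquad \nu_n(S)>r>V_0(s).
\]
Its \emph{children} are the nodes obtained by appending one measure. The child
relation is analytic, and we claim that it is well-founded.

Otherwise there are $s$, $r>V_0(s)$ and an infinite sequence
$\delta_s=\nu_0\to\nu_1\to\cdots$ with $\nu_j(S)>r$ for all $j$. Let $\sigma^j$
witness $\nu_j\to\nu_{j+1}$. Define stopping times $\rho_0=0$ and
$\rho_{j+1}=\rho_j+\rho\circ\theta^{\rho_j}$. Let $\sigma$ be the scheduler
that, at times $\rho_j\le n<\rho_{j+1}$, applies $\sigma^j$ to the history
since $\rho_j$. Conditioning at $\rho_j$ shows inductively that
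$\Prob^\sigma_s(\rho_j<\infty,\ \Phi_{\rho_j}\in C)=\nu_j(C)$. So all $\rho_j$
are finite with probability at least $r$. That event is
$D_i\subseteq L^{\mathsf c}$, whence $v(s)\ge r>V_0(s)$, a contradiction.

Define $\operatorname{rk}(t)=\sup\{\operatorname{rk}(t')+1\colon t'\text{ is a
child of }t\}$. By (F4), some countable ordinal $\gamma\ge1$ exceeds the rank
of every node. As $K$ is countable, we may use the same $\gamma$ for all $i$.

\paragraph{Step 3: the iteration falls below $V_0$.}
We show by induction on $\alpha$ that every node $t=(s,r,\nu_0,\dots,\nu_n)$
with $\nu_nf^{<\alpha}>r$ has rank at least $\alpha$. Let $\beta<\alpha$. Then
$\nu_nf^\beta>r$, so \cref{lem:value} gives a scheduler with
$\Expect^\sigma_{\nu_n}[F_\beta]>r$. In other words, there is $\nu'$ with
$\nu_n\to\nu'$ and $\nu'f^{<\beta}>r$. In particular $\nu'(S)>r$, so appending
$\nu'$ yields a child of $t$. By the induction hypothesis this child has rank
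at least $\beta$. Thus $\operatorname{rk}(t)>\beta$ for every $\beta<\alpha$,
as claimed.

If $f^{<\gamma}(s)>V_0(s)$ for some $s$, choose $r$ strictly between these
values. Then $(s,r,\delta_s)$ is a node of rank at least $\gamma$, contrary to
the choice of $\gamma$. Hence $f^{<\gamma}\le V_0$.

\paragraph{Step 4: Borel functions.}
For u.s.a.\ $g$ on the standard Borel space $S\times\gamma$, write
$g^\alpha=g(\cdot,\alpha)$ and $g^{<\alpha}=\inf_{\beta<\alpha}g^\beta$, with
$g^{<0}=1$. Define admissible operators by $\Lambda g=g^{<\gamma}$ and
\[
 \Psi g(s,\alpha)=
 \begin{cases}
  \sup_uP_ug^{<\alpha}(s)&\text{if }s\in A_i\setminus B_i,\\
  \sup_uP_ug^{\alpha}(s)&\text{if }s\notin A_i\cup B_i,\\
  0&\text{if }s\in B_i.
 \end{cases}
\]
The function $f(s,\alpha)=f^\alpha(s)$ is u.s.a.\ because $\gamma$ is
countable. It satisfies $\Psi f\le f$ by Step 1 and $\Lambda f\le V_0$ by
Step 3. \Cref{lem:majorant} gives a Borel $g$ with $\Psi g\le g$ and
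$\Lambda g\le V_0$. The functions $V_i^\alpha=g^\alpha$ satisfy
\cref{eq:o2,eq:o3,eq:o4}.\qed

\end{document}
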